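\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Fh}{\tilde{F}_h}

\begin{document}

\title[Generalized Jordanian $R$-matrices by self-adjointness]
{The Yang-Baxter equation for generalized Jordanian $R$-matrices by
self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Endelman and Hodges that the
generalized Jordanian $R$-matrices satisfy the Yang-Baxter equation and
quantize the boundary $r$-matrices of Gerstenhaber and Giaquinto. The
difference between the two sides of the braid relation is self-adjoint for a
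suitable inner product on polynomials, and it lowers degree, so it is zero.
Neither side has to be expanded.
\end{abstract}
\maketitle

\section*{Introduction}

Fix a field $\F$ and a positive integer $n$. Write $E_{i,j}$ for the matrix
units of $M_n(\F)$ and $a\wedge b$ for $a\otimes b-b\otimes a$. In
characteristic zero, Gerstenhaber and Giaquinto \cite{GG1} attached to a
maximal parabolic subalgebra $\mfp$ of $\mathfrak{sl}(n)$ a skew-symmetric
solution of the classical Yang-Baxter equation, which in the conventions of
\cite{EH} reads
$$
r_\mfp = n \sum_{i<j} \sum_{k=i}^{j-1} E_{k,i}\wedge E_{i+j-k-1,j}
 + \sum_{i,j}(j-1) E_{j-1,j} \wedge E_{i,i}.
$$
They asked in \cite{GG2} for an invertible matrix $R=I+hr_\mfp+O(h^2)$
satisfying the Yang-Baxter equation (YBE)
$$
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
$$
Endelman and Hodges answered the question for all $n$ with the generalized
Jordanian matrix $R_\mfp$ \cite[Theorems 1.4 and 1.6]{EH}. This note gives a
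simpler proof of their result.

Three routes to the YBE are offered in \cite{EH}. The first expands the triple
products of an untwisted operator, verifies the two functional equations that
result, and then applies a twisting lemma with four hypotheses. The other two
start from solutions already known, the Cremmer-Gervais matrix and a dynamical
$R$-matrix. Later, Ogievetsky and Popov \cite{OP} reached a quantization by
solving the Yang-Baxter system within their ``rime'' Ansatz. Kalmykov
\cite{Ka} obtained the matrix from Whittaker reduction, and observed that it
is the action of a transposition in the polynomial representation of the
degenerate affine Hecke algebra \cite{Dr,Lu}.

This last observation reduces the theorem to the braid relation for the
operators \eqref{S} below. That relation is classical \cite{LS,Lu}, but it
holds all of the difficulty. It can be checked by comparing the coefficients
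of the six permutations on its two sides, as is done for general divided
difference operators in \cite{Ze}. The shortest earlier argument we know is
the standard one from Hecke algebra theory: derive the quadratic relation and
the commutation rules with the variables, move the variables through both
triple products, match the correction terms, and induct on degree.

In the first section we prove the theorem without any such matching of terms.
The only property of the coefficients to be checked, apart from their degree,
is that a product $b(x_1,x_3)b(x_2,x_3)$ is symmetric in $x_1$ and $x_2$. The
only outside fact used is that a nilpotent self-adjoint operator on a
Euclidean space is zero. Although the argument runs over $\R$, its conclusion
is an identity with integer coefficients, so it holds over every field. In the
second section, which is not needed for the theorem, we show that the same
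idea treats all finite reflection groups at once.

The method is modelled on Heckman's proof that the Dunkl-Cherednik operators
commute because they are symmetric and triangular \cite[Section 2.3]{Op}.
Weights of the kind we use are also familiar, from Young's orthogonal form and
from Macdonald theory \cite[Chapter 5]{Ma}. What is new, as far as we know, is
their use to prove the braid relation itself.

\section{Quantization of $r_\mfp$}

\subsection{The YBE for operators on polynomials}

Let $h,\kappa\in\F$. On $\F[z_1,z_2]$ we have the flip $Pf=f(z_2,z_1)$ and the
shift $\Fh f=f(z_1+h,z_2-h)$. Following \cite{EH}, put
\begin{equation}\label{R}
R=\Fh+\frac{\kappa}{z_1-z_2+h}\,(\Fh-P).
\end{equation}
The polynomial $(\Fh-P)f$ vanishes at $z_1=z_2-h$, so the division is exact.
Since the divisor is monic in $z_1$, the entries of $R$ in the monomial basis
are given by polynomials in $\Z[h,\kappa]$ that do not depend on $\F$.

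Let $R_{ij}$ and $P_{ij}$ denote $R$ and $P$ acting on the variables $z_i,z_j$
of $\F[z_1,z_2,z_3]$, and set $S_1=R_{12}P_{12}$ and $S_2=R_{23}P_{23}$. As
for any operator $R$, moving the flips to the right gives
\begin{equation}\label{braid}
S_1S_2S_1-S_2S_1S_2=(R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12})P_{13}.
\end{equation}

Now $\Fh P$ is the substitution $z_1\mapsto z_2-h$, $z_2\mapsto z_1+h$, which
interchanges $z_1-h$ and $z_2-2h$. We therefore use the variables
$x_i=z_i-ih$, and write $s_i$ for the interchange of $x_i$ and $x_{i+1}$. Then
\begin{equation}\label{S}
S_i=s_i+\frac{\kappa}{x_i-x_{i+1}}\,(s_i-I).
\end{equation}

\begin{lem}\label{adj}
If $\F=\R$, there is a positive definite inner product on $\R[x_1,x_2,x_3]$
for which $S_1$ and $S_2$ are self-adjoint.
\end{lem}

\begin{proof}
Put $b_{ij}=1+\kappa/(x_i-x_j)$. Take a closed ball of positive radius in
$\R^3$ on which $|x_i-x_j|>|\kappa|$ for all $i\neq j$, and let $\Omega$ be
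the union of its images under permutations of the coordinates. The $b_{ij}$
are continuous and positive on $\Omega$, so
$$
\langle f,g\rangle=\int_\Omega\frac{fg}{b_{12}b_{13}b_{23}}\,dx
$$
is positive definite on polynomials. Since $S_1=b_{12}s_1+(1-b_{12})I$,
$$
\langle S_1f,g\rangle=\int_\Omega\frac{(s_1f)\,g}{b_{13}b_{23}}\,dx
 +\int_\Omega\frac{(1-b_{12})\,fg}{b_{12}b_{13}b_{23}}\,dx .
$$
The second integral is visibly symmetric in $f$ and $g$. So is the first,
because $s_1$ preserves $\Omega$, the measure $dx$ and the product
$b_{13}b_{23}$. For $S_2$ the factor $b_{23}$ cancels instead, leaving the
$s_2$-invariant product $b_{12}b_{13}$.
\end{proof}

\begin{thm}\label{ybe}
For every field $\F$ and all $h,\kappa\in\F$, the operator $R$ satisfies the
YBE, and $R_{12}R_{21}=I$.
\end{thm}

\begin{proof}
Entry by entry these are identities in $\Z[h,\kappa]$, so it is enough to
prove them for $\F=\R$. Let
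$$
D=S_1S_2S_1-S_2S_1S_2 .
$$
Both words are palindromes, so $D$ is self-adjoint by Lemma \ref{adj}. By
\eqref{S}, the operator $S_i$ is $s_i$ plus an operator that lowers total
degree. Since $s_1s_2s_1=s_2s_1s_2$, it follows that $D$ lowers total degree.
On the polynomials of degree at most $d$, then, $D$ is both self-adjoint and
nilpotent, and hence zero. As $d$ is arbitrary, \eqref{braid} gives the YBE.

The operator $S_1^2-I=R_{12}R_{21}-I$ is also self-adjoint and lowers degree,
so it too is zero.
\end{proof}

\subsection{The matrix $R_\mfp$ and its semiclassical limit}

It remains to restrict $R$ and read off its first-order term. Let $V_n$ have
basis $e_i=z^{i-1}$, $1\le i\le n$, and identify $e_i\otimes e_j$ with
$z_1^{i-1}z_2^{j-1}$. Both $P$ and $\Fh$ preserve $V_n\otimes V_n$, and exact
division cannot raise the degree in either variable. So $R$ preserves
$V_n\otimes V_n$.

\begin{defn}[\cite{EH}]
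The matrix $R_\mfp$ is the restriction to $V_n\otimes V_n$ of the operator
\eqref{R} with $\kappa=-hn$.
\end{defn}

We can now state the theorem of Endelman and Hodges in full.

\begin{thm}\label{main}
For every $n\geq 1$ and $h\in\F$, the matrix $R_\mfp$ is an invertible
solution of the YBE. The same holds over $\F[h]$ when $h$ is an indeterminate,
and then $R_\mfp=I+hr_\mfp+O(h^2)$.
\end{thm}

\begin{proof}
Theorem \ref{ybe}, applied over $\F$ or $\F(h)$, gives the YBE and the inverse
$PR_\mfp P$. Expanding \eqref{R} in $h$, we get
$$
R_\mfp=I+h\Bigl(n\rho+\frac{d}{dz}\wedge I\Bigr)+O(h^2),
\qquad \rho=\frac{1}{z_1-z_2}(P-I).
$$
Here $d/dz=\sum_j(j-1)E_{j-1,j}$, which accounts for the second sum in
$r_\mfp$. For $i\le j$,
$$
\rho(e_i\otimes e_j)=(z_1z_2)^{i-1}\,\frac{z_1^{j-i}-z_2^{j-i}}{z_1-z_2}
=\sum_{k=i}^{j-1}e_k\otimes e_{i+j-k-1}.
$$
Since $P\rho P=-\rho$, this shows that
$\rho=\sum_{i<j}\sum_{k=i}^{j-1}E_{k,i}\wedge E_{i+j-k-1,j}$, which accounts
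for the first sum.
\end{proof}

\section{Orthogonal polynomials and reflection groups}

The inner product also explains why the $S_i$ behave like transpositions:
Gram-Schmidt orthogonalization conjugates them simultaneously to the $s_i$. It
costs nothing to show this for an arbitrary finite reflection group $W$ acting
on a Euclidean space $E$.

Let $\Phi\subset E^*$ be a reduced root system for $W$ with positive roots
$\Phi^+$, and let $\beta\mapsto\kappa_\beta$ be a $W$-invariant real function
on $\Phi$. For a simple root $\alpha$ with reflection $s_\alpha$, define an
operator on the polynomial functions on $E$ by
$$
S_\alpha=s_\alpha+\frac{\kappa_\alpha}{\alpha}\,(s_\alpha-I).
$$
Let $\Omega$ be the union of the $W$-images of a closed ball of positive
radius on which $|\beta|>|\kappa_\beta|$ for every root $\beta$, and set
$$
\langle f,g\rangle=\int_\Omega fg\prod_{\beta\in\Phi^+}
\Bigl(1+\frac{\kappa_\beta}{\beta}\Bigr)^{-1}dx .
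$$
Write $L_d$ for the space of polynomials of degree less than $d$. For $f$
homogeneous of degree $d$, let $Jf$ be the unique element of $f+L_d$
orthogonal to $L_d$, and extend $J$ linearly. Since $J-I$ lowers degree, $J$
is invertible.

\begin{prop}
For every simple root $\alpha$ we have $S_\alpha=Js_\alpha J^{-1}$. In
particular, the $S_\alpha$ satisfy the Coxeter relations of $W$.
\end{prop}

\begin{proof}
The reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$
\cite[Section 1.4]{Hu}, so it fixes the product of the factors of the weight
with $\beta\neq\alpha$. Hence $S_\alpha$ is self-adjoint, exactly as in Lemma
\ref{adj}. It preserves $L_d$, and therefore also the orthogonal complement of
$L_d$. Thus for $f$ homogeneous of degree $d$, the polynomial $S_\alpha Jf$ is
orthogonal to $L_d$. It lies in $s_\alpha f+L_d$, so it equals $Js_\alpha f$.
\end{proof}

This recovers the action of $W$ in the polynomial representation of the graded
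Hecke algebra \cite{Dr,Lu}, with no reduction to rank two.

\end{document}
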